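\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\kS}{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Products of Schoenberg kernels and negative eigenvalues
of Schoenberg matrices: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi_n$ be the class of radial positive definite functions on $\R^n$, and let
$\Omega_n$ be the Schoenberg kernel. Golinskii, Malamud and Oridoroga proved that
$\Omega_n(a\cdot)\Omega_n(b\cdot)\in\Phi_n\backslash\Phi_{n+1}$ for $a\ne b$, that
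$\Omega_n^2\in\Phi_{2n-1}\backslash\Phi_{2n}$, and that for $n\ge2$ the members of
$\Phi_n\backslash\Phi_{n+1}$ have infinitely many negative squares on $\R^{n+1}$.
We give short proofs which use neither Bessel nor hypergeometric functions.
The results on products come from projections of spheres and the binomial series.
The result on negative squares comes from the trace of one matrix. This argument also
covers $n=1$, which those authors left as a conjecture.
\end{abstract}

\textbf{Key words}. Radial positive definite functions, Schoenberg kernels,
projections of measures, negative squares

\section{Introduction}

Bochner's theorem identifies continuous positive definite functions with the Fourier
transforms of finite positive measures. For a function of the distance, positive
definiteness depends on the dimension of the space, and the study of this dependence goes
back to Schoenberg \cite{Sch}. This paper concerns two questions: in which dimension a given
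function loses positive definiteness, and how badly the property fails there.

We write $(u,v)$ and $|u|$ for the Euclidean inner product and norm, $\R_+=[0,\infty)$, and
$\widehat\mu(x)=\int e^{i(x,u)}\mu(du)$. All measures are finite positive Borel measures.
Let $\sigma_n$ be the uniform probability measure on the unit sphere $S^{n-1}\subset\R^n$,
and let $\sigma_{n,r}$ be its image under $u\mapsto ru$, $r\ge0$. The \emph{Schoenberg kernel}
is defined by $\Omega_n(|x|)=\widehat\sigma_n(x)$, $x\in\R^n$.

\begin{definition}
Let $g:\R_+\to\R$ be continuous. Its \emph{Schoenberg matrix} on a finite set
$X=\{x_j\}\subset\R^n$ is $\kS_X(g)=\|g(|x_i-x_j|)\|_{i,j}$. Let $\kappa^-(g,X)$ be the number
of negative eigenvalues of this matrix, counted with multiplicity, and let $\kappa_n^-(g)$ be the
supremum of $\kappa^-(g,X)$ over all finite $X\subset\R^n$. The class $\Phi_n$ of
\emph{radial positive definite functions on $\R^n$} consists of those $g$ for which
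$\kappa_n^-(g)=0$.
\end{definition}

The only outside result we need is Bochner's theorem (see \cite[Section 1.9]{Sas}),
together with its form in polar coordinates, due to Schoenberg \cite{Sch}.

\begin{theorem}\label{bochner}
A function $f:\R_+\to\R$ belongs to $\Phi_n$ if and only if $f(|\cdot|)=\widehat\mu$ for some
measure $\mu$ on $\R^n$. This measure, denoted by $\mu_n(f)$, is unique and has the form
\[
\mu_n(f)=\int_{\R_+}\sigma_{n,r}\,\nu_n(dr)
\]
with a measure $\nu_n=\nu_n(f)$ on $\R_+$.
\end{theorem}

The classes $\Phi_n$ decrease with $n$ and are invariant under dilations. Golinskii, Malamud
and Oridoroga \cite{GMO} studied the differences $\Phi_n\backslash\Phi_{n+1}$ and obtained two
main theorems. We prove both. The first is \cite[Theorem 1.3]{GMO}.

\begin{theorem}\label{products}
Let $n\in\N$. Then
\begin{enumerate}
\item[\em (i)] $\Omega_n(a\cdot)\Omega_n(b\cdot)\in\Phi_n\backslash\Phi_{n+1}$ whenever
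$a,b\ge0$ and $a\ne b$;
\item[\em (ii)] $\Omega_n^2\in\Phi_{2n-1}\backslash\Phi_{2n}$.
\end{enumerate}
\end{theorem}

The difficulty lies in (ii). In \cite{GMO} a tabulated Hankel transform places $\Omega_n^2$ in
$\Phi_{2n-2}$. A transition formula, derived from Sonine's integral, is then applied twice, to
descend to dimension $2n-3$ and to climb to dimension $2n-1$. These steps use Euler's integral,
the differentiation rule and an endpoint estimate for the function ${}_2F_1$.

Our proof, in Section \ref{secprod}, rests on one observation. For $n\ge2$, the midpoint of two
independent uniform points of $S^{n-1}$ has the same density as the projection to $\R^n$ of a
uniform point of $S^{2n-2}$, apart from a factor $\mathrm{const}/|x|$. This factor is a power
series in $1-|x|^2$ with positive coefficients, and each extra power of $1-|x|^2$ raises the
dimension of the projected sphere by two. Consequently,
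\begin{equation}\label{series}
\Omega_n^2(t/2)=\sum_{k=0}^\infty c_k\,\Omega_{2n-1+2k}(t),\qquad c_k>0,\quad
\sum_{k=0}^\infty c_k=1.
\end{equation}
Both halves of (ii) can be read off from \eqref{series}, and no constant has to be computed.

The two densities are classical; for convolutions of spherical measures see, e.g.,
\cite{BSV,COS}. As an identity, \eqref{series} is a special case of an expansion of ${}_1F_2$
which L\'opez, Pagola and Karp \cite[Theorem 1]{LPK} derived, for purposes of approximation, from
N{\o}rlund's series for Meijer's $G$-function. What we add is its elementary derivation and its
application to the classes $\Phi_n$. The two obstructions to membership in $\Phi_{n+1}$ that we
use, and the support argument for (i), are those of \cite{GMO}. In Section \ref{secproj} we prove
the obstructions directly.

The second main theorem is \cite[Theorem 1.4]{GMO}. We prove it in a stronger form.

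\begin{theorem}\label{negative}
Let $g:\R_+\to\R$ be continuous, and suppose that
\begin{equation}\label{asym}
\lim_{t\to\infty}\bigl(g(t)-f(t)\bigr)=0\quad\text{for some } f\in\Phi_1.
\end{equation}
If $m\in\N$ and $g\notin\Phi_m$, then $\kappa_m^-(g)=+\infty$. In particular,
\begin{enumerate}
\item[\em (i)] $\kappa_m^-(g)=+\infty$ if $g\notin\Phi_m$ has a finite limit $g(\infty)\ge0$;
\item[\em (ii)] $\kappa_{n+1}^-(g)=+\infty$ for all $g\in\Phi_n\backslash\Phi_{n+1}$ and all $n\ge1$.
\end{enumerate}
\end{theorem}

The theorem in \cite{GMO} consists of (i) and of (ii) for $n\ge2$. Its proof treats
$g(\infty)=0$ by means of distant translates of one finite set, passes to $g(\infty)>0$ by rank one
perturbations, and obtains (ii) from the decay of Bessel functions. The case $n=1$ is conjectured
there, and is verified under additional assumptions by a separate, longer argument
\cite[Section 5.2]{GMO}. In Section \ref{secneg} we keep the distant translates and replace the
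other steps by a standard fact: a symmetric matrix with trace $-N$ and no eigenvalue below $-C<0$ has
at least $N/C$ negative eigenvalues. This handles all cases at once and proves the conjecture.
The structure theory of functions with finitely many negative squares, which originates with
M.~Krein (see \cite{Sas}), offers another approach to such questions, but is not needed here.

\section{Necessary conditions for membership in $\Phi_{n+1}$}\label{secproj}

Let $d>n$, and let $P\mu$ denote the image of a measure $\mu$ under the orthogonal projection
$P:\R^d\to\R^n$. The Fourier transform of $P\mu$ is the restriction of $\widehat\mu$ to $\R^n$.
Hence, by Theorem \ref{bochner},
\begin{equation}\label{proj}
\mu_n(f)=P\mu_d(f)=\int_{\R_+}P\sigma_{d,r}\,\nu_d(dr),\qquad f\in\Phi_d.
\end{equation}
The projection of a sphere is given by a well-known formula.

\begin{lemma}\label{sphere}
For $d>n$ the measure $\mu_n(\Omega_d)=P\sigma_d$ is carried by the open unit ball of $\R^n$, where
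it has a density proportional to $(1-|x|^2)^{(d-n-2)/2}$.
\end{lemma}

\begin{proof}
The two open hemispheres of $S^{d-1}$ are the graphs of $\pm\sqrt{1-|z|^2}$ over the unit ball of
$\R^{d-1}$, with area element $(1-|z|^2)^{-1/2}dz$. This settles the case $d=n+1$. For $d>n+1$
write $z=(x,y)\in\R^n\times\R^{d-n-1}$ and integrate out $y$. The substitution
$y=\sqrt{1-|x|^2}\,w$ gives
\[
(1-|x|^2)^{(d-n-2)/2}\int_{|w|<1}(1-|w|^2)^{-1/2}\,dw. \qedhere
\]
\end{proof}

\begin{corollary}\label{obstr}
Let $f\in\Phi_{n+1}$, $f\not\equiv0$. Then $\mu_n(f)$ gives
\begin{enumerate}
\item[\em (a)] positive mass to every neighborhood of the origin;
\item[\em (b)] zero mass to the sphere $S^{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The measure $P\sigma_{n+1,r}$ is the unit mass at the origin if $r=0$. If $r>0$, then by Lemma
\ref{sphere} it has a density which is positive on $\{|x|<r\}$. In either case it satisfies (a) and
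(b), and therefore so does the nonzero mixture \eqref{proj}.
\end{proof}

\begin{remark}
In polar coordinates, \eqref{proj} and Lemma \ref{sphere} say that $\nu_n(\{0\})=\nu_d(\{0\})$ and
that on $(0,\infty)$ the measure $\nu_n$ has the density
\[
\frac{2x^{n-1}}{B\bigl(\frac n2,\frac{d-n}2\bigr)}\int_{(x,\infty)}
\Bigl(1-\frac{x^2}{r^2}\Bigr)^{\frac{d-n}2-1}\frac{\nu_d(dr)}{r^n},
\]
where $B$ is the beta function. This is the transition formula of \cite[Theorem 3.1]{GMO}.
It is not used below.
\end{remark}

\section{Products and squares of Schoenberg kernels}\label{secprod}

Let $U$ and $V$ be independent random vectors, each with law $\sigma_n$. By independence, the law
of $aU+bV$ has the Fourier transform $\Omega_n(a|x|)\Omega_n(b|x|)$. So for $a,b\ge0$ the product
$\Omega_n(a\cdot)\Omega_n(b\cdot)$ lies in $\Phi_n$, and
\begin{equation}\label{law}
\mu_n\bigl(\Omega_n(a\cdot)\Omega_n(b\cdot)\bigr)\ \text{ is the law of }\ aU+bV.
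\end{equation}

\begin{theorem}[=Theorem \ref{products}, (i)]
If $a,b\ge0$ and $a\ne b$, then $\Omega_n(a\cdot)\Omega_n(b\cdot)\in\Phi_n\backslash\Phi_{n+1}$.
\end{theorem}

\begin{proof}
Since $|aU+bV|\ge|a-b|>0$, the measure \eqref{law} fails condition (a) of Corollary \ref{obstr}.
\end{proof}

\begin{theorem}[=Theorem \ref{products}, (ii)]\label{square}
For every $n\in\N$ we have $\Omega_n^2\in\Phi_{2n-1}\backslash\Phi_{2n}$.
\end{theorem}

\begin{proof}
It suffices to treat $f(t)=\Omega_n^2(t/2)$. By \eqref{law}, $\mu_n(f)$ is the law of the midpoint
$M=(U+V)/2$. If $n=1$, then $|M|=1$ with probability $1/2$, so $f\in\Phi_1\backslash\Phi_2$ by
Corollary \ref{obstr}(b).

Let $n\ge2$. By rotation invariance, $s=(U,V)$ is distributed as one coordinate of $U$. By Lemma
\ref{sphere} its density is proportional to $(1-s^2)^{(n-3)/2}$ on $(-1,1)$. For $r=|M|$ we have
\[
s=2r^2-1,\qquad 1-s^2=4r^2(1-r^2),\qquad ds=4r\,dr,
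\]
so $r$ has a density proportional to $r^{n-2}(1-r^2)^{(n-3)/2}$ on $(0,1)$. The law of $M$ is
rotation invariant. Dividing by $r^{n-1}$, we find that it has a density proportional to
\begin{equation}\label{binom}
\frac{(1-|x|^2)^{\frac{n-3}2}}{|x|}
=\sum_{k=0}^\infty\frac1{4^k}\binom{2k}{k}(1-|x|^2)^{\frac{n-3}2+k},\qquad 0<|x|<1.
\end{equation}
The equality is the binomial series for $(1-z)^{-1/2}$ at $z=1-|x|^2$.

By Lemma \ref{sphere} with $d=2n-1+2k>n$, the $k$th term of \eqref{binom} is a positive multiple of
the density of $\mu_n(\Omega_{2n-1+2k})$. By monotone convergence,
$\mu_n(f)=\sum_k c_k\,\mu_n(\Omega_{2n-1+2k})$ with all $c_k>0$, and comparison of total masses
gives $\sum_k c_k=1$. Taking Fourier transforms, we obtain \eqref{series}.

Every kernel on the right of \eqref{series} belongs to $\Phi_{2n-1}$. Hence $f\in\Phi_{2n-1}$, and
\[
\mu_{2n-1}(f)=\sum_{k=0}^\infty c_k\,\mu_{2n-1}(\Omega_{2n-1+2k})\ \ge\ c_0\,\sigma_{2n-1}.
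\]
This measure gives positive mass to the unit sphere of $\R^{2n-1}$, so $f\notin\Phi_{2n}$ by
Corollary \ref{obstr}(b).
\end{proof}

\begin{example}
The values of the coefficients played no role, but integration of \eqref{binom} over the ball
gives them at once:
\[
c_k=\frac1{4^k}\binom{2k}{k}\,
\frac{B\bigl(\frac n2,\frac{n-1}2+k\bigr)}{B\bigl(\frac{n-1}2,\frac{n-1}2\bigr)}.
\]
For $n=3$ the expansion reads
\[
\Bigl(\frac{\sin t}{t}\Bigr)^2=\sum_{k=0}^\infty\frac{2}{(2k+1)(2k+3)}\,\Omega_{5+2k}(2t).
\]
\end{example}

\section{Counting negative eigenvalues of Schoenberg matrices}\label{secneg}

This section is independent of Sections \ref{secproj} and \ref{secprod}.

\begin{theorem}[=Theorem \ref{negative}]
If a continuous function $g:\R_+\to\R$ satisfies \eqref{asym} and $g\notin\Phi_m$, then
$\kappa_m^-(g)=+\infty$. Condition \eqref{asym} holds if $g$ has a finite limit $g(\infty)\ge0$,
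and also if $g\in\Phi_n$ for some $n\ge1$.
\end{theorem}

\begin{proof}
For the last assertion take $f\equiv g(\infty)$ and $f=g$, respectively.

Since $g\notin\Phi_m$, there are distinct points $y_1,\dots,y_p\in\R^m$ and real numbers
$\xi_1,\dots,\xi_p$ with $\sum_{i,j}\xi_i\xi_j\,g(|y_i-y_j|)=-1$. Fix a unit vector $v\in\R^m$,
put $s_j=(y_j,v)$, and extend $f$ evenly to $\R$. Consider the even functions
\[
G(t)=\sum_{i,j=1}^p\xi_i\xi_j\,g(|tv+y_i-y_j|),\qquad
F(t)=\sum_{i,j=1}^p\xi_i\xi_j\,f(t+s_i-s_j).
\]
Then $G(0)=-1$. We have $f=\widehat\mu$ with $\mu=\mu_1(f)$, so $f$ is uniformly continuous.
Also, $F$ is positive definite on $\R$, being the Fourier transform of
$\bigl|\sum_j\xi_je^{is_ju}\bigr|^2\mu(du)$. For fixed $y$ we have $|tv+y|=t+(y,v)+o(1)$ as
$t\to+\infty$. Thus \eqref{asym} and the uniform continuity of $f$ yield
\begin{equation}\label{close}
G(t)-F(t)\to0,\qquad |t|\to\infty.
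\end{equation}

Fix $N\in\N$, and for $R>0$ put
\[
A=\|G(kR-lR)\|_{k,l=1}^N,\qquad H=\|F(kR-lR)\|_{k,l=1}^N\ge0.
\]
By \eqref{close}, $A-H\to-(1+F(0))I$ as $R\to\infty$. So for large $R$ all eigenvalues of $A$ are
at least $-C$, where $C=2+F(0)>0$ does not depend on $N$. Their sum is
$\operatorname{tr}A=NG(0)=-N$. Hence at least $N/C$ of them are negative.

For large $R$ the points $y_i+kRv$, $1\le i\le p$, $1\le k\le N$, are distinct; let $X$ be the set
they form. The quadratic form of $A$ at $\eta\in\R^N$ equals that of $\kS_X(g)$ at the vector
$(\xi_i\eta_k)_{i,k}$, and the linear map $\eta\mapsto(\xi_i\eta_k)_{i,k}$ is injective. Therefore
$\kS_X(g)$ is negative definite on a subspace of dimension at least $N/C$, that is,
$\kappa^-(g,X)\ge N/C$. Since $N$ is arbitrary, $\kappa_m^-(g)=+\infty$.
\end{proof}

\begin{remark}
Condition \eqref{asym} cannot be omitted: the function $g\equiv-1$ has $\kappa_m^-(g)=1$ for
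every $m$.
\end{remark}

\end{document}
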